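\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cH}{{\cal H}}\newcommand{\cL}{{\cal L}}
\newcommand{\bD}{{\bf D}}\newcommand{\bB}{{\bf B}}
\newcommand{\bE}{{\bf E}}\newcommand{\bH}{{\bf H}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf Causality of interaction terms in a global representation\\
of $U(n)$ self-dual electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The auxiliary-field representation of $4D$ self-dual electrodynamics is
extended to fields of arbitrary strength and used to characterize the
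causal models of $n$ Abelian gauge fields with $U(n)$ duality. The
Hamiltonian is assumed to be of class $C^2$ for all fields. Its convexity
in the electric displacement is shown to exclude both superluminal and
exponentially growing waves. Every such model has a globally defined
invariant interaction $E(V)$ of the auxiliary fields. Conversely, an
invariant $E$ defines a causal model if and only if its Hessian obeys two
conditions, both linear in $E$. For $n\le2$ they say that $E$ is a convex
nondecreasing function of the singular values of the matrix $(V^kV^l)$ and
satisfies one explicit bound. For $n\ge3$ these properties are sufficient
but not necessary, and the exact conditions do not depend on $n$. Of the two
$U(n)$ Born-Infeld models of Ivanov and Zupnik, one is causal for all $n$
and the other is acausal for all $n\ge2$.
\end{abstract}

\section{Introduction}

The field equations of $n$ Abelian gauge fields are invariant under $U(n)$
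duality rotations when the Lagrangian $L(F)$ obeys a system of nonlinear
differential equations \cite{GZ,GR,ABMZ}. Ivanov and Zupnik solved this
system with the help of auxiliary bispinor fields $V$ on which duality acts
linearly \cite{IZ,Z}. Their Lagrangian is a fixed quadratic form in $F$ and
$V$ plus an interaction $E(V)$, and self-duality becomes the $U(n)$
invariance of $E$.

This equivalence is local. The passage between $L(F)$ and $E(V)$ involves a
nonlinear algebraic equation, which for $n\ge2$ is usually solved by power
series \cite{IZN}. It is left open whether a given model has an interaction
$E$ at strong fields, and which functions $E$ lead to causal propagation.

For one gauge field causality is well understood. The general conditions
were found by Schellstede, Perlick and L\"ammerzahl \cite{SPL}. Russo and
Townsend \cite{RT} proved that, for self-dual models with a weak-field limit,
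they follow from convexity and reduce to $\dot\ell\ge1$, $\ddot\ell\ge0$,
where $\ell(\bE^2/2)$ is the Lagrangian at $\bB=0$. The later causal
formulations with a scalar auxiliary field \cite{RT2,KR}, and the link with
the bispinor formulation \cite{BBGT}, also concern $n=1$. These causality
results rest on explicit dispersion relations for the two polarizations.
For $n\ge2$ there are $2n$ coupled polarizations, and we know of no
causality criterion in the literature.

We shall answer both questions for every $n$, without solving the dispersion
relation. The main result is that {\it causal $U(n)$ self-dual models are in
one-to-one correspondence with the globally defined invariant interactions
$E(V)$ that obey the linear inequalities} \p{A} {\it and} \p{B}. On the way
we extend the implication from convexity to causality to all $n$. We then
solve the inequalities for $n\le2$, show that they stop changing at $n=3$,
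and apply them to the multi-field Born-Infeld models of \cite{IZN}.

The global statements assume a $C^2$ Hamiltonian defined for all fields. This
includes the Born-Infeld theory. Non-smooth models of the ModMax type
\cite{BLST} are covered only background by background, as explained at the
end of Section 4.

\section{Self-duality and causality in nonlinear\\ electrodynamics}

Let $\bD,\bB,\bE,\bH$ be the real $3\times n$ matrices whose $k$-th columns
are the usual three-vectors of the $k$-th gauge field, and put
\be
Z=\bD+i\bB,\qquad Y=\bE+i\bH,\qquad F=\bE+i\bB,\qquad G=\bD+i\bH .
\ee
We treat $\C^{3\times n}$ as a real Euclidean space with the product
$\la X,X'\ra=\re\tr X^\dagger X'$. Gradients, Hessians and operator
inequalities refer to this product, and operators are real-linear.

A model is specified by a Hamiltonian density $\cH(Z)$ of class $C^2$ on all
of $\C^{3\times n}$, taken up to an additive constant. Its equations are
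\be
\partial_tZ=-i\,{\rm curl}\,Y,\qquad {\rm div}\,Z=0,\qquad Y=\nabla\cH(Z).
\label{eom}
\ee
The last relation defines a closed submanifold $\Lambda$ in the space of
pairs $(Z,Y)$. The Lorentz group acts by $F\to OF$, $G\to OG$ with
$O\in SO(3,\C)$, and we require $\Lambda$ to be invariant. In particular,
$\cH$ is rotation invariant. The model is $U(n)$ self-dual if
\be
\cH(ZU)=\cH(Z),\qquad U\in U(n).
\ee
Both symmetries are assumed from now on.

Two algebraic facts will be used repeatedly. Put $r=\min(n,3)$, and write
$\diag v$ for the $3\times n$ matrix with diagonal entries $v_1,\ldots,v_r$
and zeros elsewhere.

(a) For $\beta\in\R^3$ the operator $J_\beta X=i\beta\times X$, acting on each
column $X^k$, is symmetric, and
\be
\la X,J_\beta X\ra=2\beta\cdot\sum_k\re X^k\times\im X^k . \label{J}
\ee
This vanishes for all $\beta$ exactly when $XX^\dagger$ is real. In that case
the rows of $X$ have the same Gram matrix as those of some real $3\times n$
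matrix, so $XU$ is real for some $U\in U(n)$. A real matrix can in turn be
made diagonal by $SO(3)\times O(n)$.

(b) The gradient of an $SO(3)\times U(n)$ invariant function at a real
diagonal matrix is real and diagonal. Indeed, any given off-diagonal entry is
reversed by a combination of a rotation through $\pi$ and sign changes of
columns that fixes all diagonal matrices. On complex diagonal matrices the
function depends only on the moduli of the entries, so it is even in their
imaginary parts. By covariance, the gradient at any real matrix is real.

Applying (b) to $\cH$ and using $Z\to iZ$, we obtain
\be
\bH=0\ \mbox{ at }\ \bB=0,\qquad \bE=0\ \mbox{ at }\ \bD=0. \label{par}
\ee

Let $h$ be the Hessian of $\cH$ at a constant background. A perturbation
$\delta Z=X\psi(u\cdot x-ct)$ with a unit vector $u$ and a real profile
$\psi$ obeys the linearized equations \p{eom} if
\be
J_uhX=cX,\qquad u^TX=0 . \label{wave}
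\ee
We call the model {\it causal} if the following holds on every background:
\begin{itemize}
\item[(C1)] the matrix $\partial^2\cH/\partial\bD\,\partial\bD$ is positive
definite;
\item[(C2)] for every $u$, the operator $J_uh$ on the transverse space
$u^TX=0$ is diagonalizable with real eigenvalues, and $|c|\le1$ for each of
them.
\end{itemize}
Condition (C1) is the standard convexity requirement (see, e.g.,
\cite{RT2}). It gives a Lagrangian $L=\la\bE,\bD\ra-\cH$ that is strictly
convex in $\bE$. Without self-duality it does not imply (C2), as Born's
original model shows \cite{SPL,RT}.

Assume (C1). Let $X\ne0$ be transverse with $\la X,J_uX\ra=0$. The vector sum
in \p{J} is parallel to $u$, so it vanishes, and by (a) $XU$ is real for some
$U$. Then self-duality and (C1) give
\be
\la X,h(Z)X\ra=\la XU,h(ZU)\,(XU)\ra>0 .
\ee
Finsler's lemma \cite{F} states that a real quadratic form which is positive
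on the nonzero zeros of a second form becomes positive definite after a
suitable multiple of the second form is added. Hence $S=h_T-\mu J_u>0$ for
some real $\mu$, where $h_T$ is the form $h$ restricted to the transverse
space. On this space $J_u^2=1$, so $J_uh=\mu+J_uS$. This operator is symmetric
for the scalar product defined by $S$, and is therefore diagonalizable with
real eigenvalues. (The use of the Poynting vector to restore convexity goes
back to \cite{Br,Se}.)

Suppose that $|c|>1$. In the frame moving with velocity $u/c$ the wave depends
on time only. There \p{eom} gives $\partial_t\delta Z=0$, so the amplitudes of
$\delta Z$ and of $\delta Y=h\,\delta Z$ vanish. The wave is then zero in
every frame, a contradiction. This proves (C2).

We shall need one more consequence of (C1). By duality, $\cH$ also has a
positive definite Hessian in $\bB$. By \p{par} the mixed derivatives vanish
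at $\bD=0$ and at $\bB=0$, so
\be
h>0\quad\mbox{whenever}\quad \bD=0\ \mbox{ or }\ \bB=0. \label{hpos}
\ee
Separate convexity and \p{par} also imply
\be
\la Z,Y\ra\ge0,\qquad \cH(\bD,\bB)\ge\max\{\cH(\bD,0),\cH(0,\bB)\}.
\label{coer}
\ee
The two functions on the right are strictly convex and stationary at the
origin, so $\cH\to\infty$ as $|Z|\to\infty$. Thus $\cH$ attains a minimum on
the closure of any Lorentz orbit in $\Lambda$. An infinitesimal boost
$O=1+J_\beta$ gives $\delta Z=J_\beta Y$, so at the minimum
$\la Y,J_\beta Y\ra=0$ for all $\beta$. By (a), a duality rotation makes
$\bE=0$ there, and then $\bD=0$ by \p{par} and strict convexity. So $h>0$ at
the minimum, and by continuity at some point of the orbit itself. We have
established the following.

\medskip\noindent
{\bf I.} {\it For any $n$, a $U(n)$ self-dual model satisfying {\rm(C1)} is
causal. Each of its constant backgrounds has an inertial frame in which
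$h>0$.}

\section{Auxiliary fields in a global representation\\
of causal electrodynamics}

Let us pass to the variables
\be
V=\tfrac12(Z+Y)=\tfrac12(F+G),\qquad W=\tfrac12(Z-Y)=\tfrac12(\bar G-\bar F).
\ee
They transform linearly under both groups: $V\to OVU$, $W\to\bar OWU$. The
columns of $V$ are the auxiliary bispinors of \cite{IZ,Z} in three-vector
notation. The Lagrangian of those papers reads
\be
\cL(V,F)=\re\tr\left(2V^TF-V^TV-\tfrac12F^TF\right)+E(V), \label{L}
\ee
and its algebraic equation is $F=V-\bar W$ with
\be
W=\tfrac12\nabla E(V). \label{W}
\ee

We first show that every causal model has this form globally. For a jointly
convex $\cH$ this would follow from Minty's parametrization of monotone maps
\cite{M}, but even the Born-Infeld Hamiltonian is not jointly convex
\cite{Br}. We use instead Hadamard's theorem: a proper $C^1$ map
$\R^N\to\R^N$ with nowhere vanishing Jacobian is a diffeomorphism \cite{Go}.

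The differential $(1+h)/2$ of the map $Z\mapsto V$ is invertible exactly when
no nonzero tangent vector of $\Lambda$ has $\delta V=0$. This property is
Lorentz invariant and holds where $h>0$. By {\bf I} it holds everywhere. The
map is proper, since $|V|\ge|Z|/2$ by \p{coer}. Hence $V$ is a global
coordinate on $\Lambda$, and $W(V)$ is of class $C^1$. Define $E$ by
\be
E+\cH=\tfrac12|Z|^2-|W|^2 . \label{EH}
\ee
Then $dE=2\la W,dZ-dW\ra=2\la W,dV\ra$, which is \p{W}, and $E$ is of class
$C^2$. The form $\la W,dV\ra$ and the point $V=0$ are invariant, so
\be
E(OVU)=E(V),\qquad O\in SO(3,\C),\quad U\in U(n). \label{inv}
\ee

Next we express causality through $K=\frac12\nabla^2E$. The tangent vectors
of $\Lambda$ are
\be
\delta Z=(1+K)\delta V,\qquad \delta Y=(1-K)\delta V .
\ee
Thus $h>0$ is equivalent to $-1<K<1$. Consider a point where this holds. The
nonzero speeds in \p{wave} are the nonzero eigenvalues of $J_uh$ on the whole
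space, and this operator is similar to $h^{1/2}J_uh^{1/2}$. Therefore all
speeds in the direction $u$ obey $c\le1$ if and only if $h^{-1}\ge J_u$, that
is,
\be
\la\delta Z,\delta Y\ra\ge\la\delta Y,J_u\delta Y\ra \label{flux}
\ee
for all tangent vectors. The bound $c\ge-1$ is the same condition for $-u$.
Put $\Pi=(1+J_u)/2\ge0$. Since $h^{-1}=2(1-K)^{-1}-1$, condition \p{flux}
says that $(1-K)^{-1}\ge\Pi$, or equivalently
\be
\Pi^{1/2}(1-K)\Pi^{1/2}\le1. \label{Pi}
\ee
Split $X=X_++X_0+X_-$ according to the eigenvalues $1,0,-1$ of $J_u$. On these
parts $\Pi$ equals $1,\frac12,0$. Hence \p{Pi} means that
$|X|^2-\la X,KX\ra\le|X_+|^2+2|X_0|^2$ whenever $X_-=0$, or
\be
Q(X)\equiv\la X,KX\ra+|X_0|^2\ge0\qquad\mbox{for}\quad X_-=0 . \label{Q}
\ee

This inequality has a covariant form. Let $\ve\in\C^3$ be a nonzero vector
with $J_u\ve=\ve$. It is null, $\ve^T\ve=0$, and every nonzero null vector
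arises in this way. The condition $X_-=0$ is the same as $\ve^TX=0$, and then
\be
X=\ve\zeta^T+u\,\xi^T,\qquad X^TX=\xi\xi^T,\qquad |X_0|^2=|\xi|^2,\qquad
\zeta,\xi\in\C^n . \label{X}
\ee
So \p{Q} for all $u$ becomes
\be
\la X,K(V)X\ra+\sum_k\left|(X^TX)_{kk}\right|\ge0\quad
\mbox{if $\ve^TX=0$ for some null $\ve\ne0$}. \tag{A}\label{A}
\ee
This condition is manifestly Lorentz invariant, and it is $U(n)$ invariant by
\p{Q}. Consequently, by {\bf I}, a causal model obeys \p{A} at every $V$.
Further, if $V$ is real and diagonal, then $W$ is real by (b), so $\bB=0$ and
\p{hpos} gives
\be
-1<K(\diag v)<1\qquad\mbox{for all }v\in\R^r. \tag{B}\label{B}
\ee

Conversely, let $E$ be a $C^2$ function on $\C^{3\times n}$ obeying \p{inv},
\p{A} and \p{B}. Define $\Lambda$ by \p{W}. We must show that $\Lambda$ comes
from a global Hamiltonian satisfying (C1).

At a minimum of $|V|^2$ on the closure of a Lorentz orbit we have
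$\la V,J_\beta V\ra=0$ for all $\beta$. By (a) and \p{B}, $-1<K<1$ there. By
continuity, every background has a frame in which $-1<K<1$. In this frame
$\la\delta Z,\delta Y\ra>0$ for nonzero tangent vectors, and \p{A} gives
\p{flux}. Take a nonzero tangent vector whose magnetic part vanishes in some
other frame, moving with velocity $\beta$. Then
$\delta\bB=\beta\times\delta\bE$, and with \p{J} we find
\begin{align}
\la\delta\bE,\delta\bD\ra-\la\delta\bB,\delta\bH\ra
&=\la\delta Z,\delta Y\ra-\la\delta Y,J_\beta\delta Y\ra\nonumber\\
&\ge(1-|\beta|)\la\delta Z,\delta Y\ra>0 .
\end{align}
The left side is the Lorentz scalar $\re\tr\delta F^T\delta G$. Hence, at
every point of $\Lambda$,
\be
\la\delta\bE,\delta\bD\ra>0\quad\mbox{for nonzero tangent vectors with }
\delta\bB=0. \label{conv}
\ee
In particular $\delta Z\ne0$ for every nonzero tangent vector, so the map
$V\mapsto Z=V+W$ has nowhere vanishing Jacobian.

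To see that this map is proper we show that $\la V,W\ra\ge0$. This function is
continuous and invariant, so it suffices to take $V=\diag v$, $W=\diag w$
real. Let $u$ be the $j$-th coordinate axis. By \p{A} the function
\be
\phi(t)=E(tV_++V_0+V_-)
\ee
is convex. It is also even. Indeed, $V_0$ lies in the $j$-th column (it is
zero if $j>n$) and $V_\pm$ lie in the others. A rotation through $\pi/2$
about $u$ multiplies $V_\pm$ by $\mp i$. If we then multiply the other
columns by $-i$, the net effect is $V_+\to-V_+$. Therefore
\be
0\le\phi'(1)=2\la W,V_+\ra=\sum_{i\ne j}v_iw_i .
\ee
Summing over $j$ gives $\la V,W\ra\ge0$, and so $|Z|\ge|V|$.

By Hadamard's theorem $Z$ is a global coordinate on $\Lambda$. Equation \p{EH}
now defines a $U(n)$ invariant $C^2$ function $\cH(Z)$ with $\nabla\cH=Y$.
Condition \p{conv} is (C1), so the model is causal by {\bf I}.

Finally, the solutions of the algebraic equation for $V$ are the points of
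$\Lambda$ with given $\bE$ and $\bB$. By (C1) there is at most one. Inserting
$F=V-\bar W$ in \p{L} and using \p{EH}, we get
\be
\cL=\tfrac12\re\tr(V^TV-W^TW)-\la V,W\ra+E=\la\bE,\bD\ra-\cH=L .
\ee
This completes the proof of the main result.

\medskip\noindent
{\bf II.} {\it For any $n$, relation \p{EH} is a one-to-one correspondence
between the causal $U(n)$ self-dual models and the $C^2$ functions $E$ on
$\C^{3\times n}$, taken up to a constant, that obey \p{inv}, \p{A} and \p{B}.
For every $F$ in the domain of $L$ the auxiliary equation of \p{L} has exactly
one solution, and eliminating $V$ gives $L(F)$.}

\medskip
Both conditions are linear inequalities for $E$. So the causal interactions
form a convex set, and the family $tE$, $0\le t\le1$, joins any causal model
to Maxwell theory through causal models.

\section{Causal $U(n)$ invariant interactions}

Let us rewrite the criterion in terms of invariants. Put $\nu=V^TV$; up to
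normalization this is the matrix $(V^kV^l)$ of \cite{Z}. Its rank is at most
$r$. Denote its $r$ largest singular values by $m_i$. As we saw, the closure
of each orbit of $SO(3,\C)\times U(n)$ contains a real diagonal matrix, so
\be
E(V)=e(m_1,\ldots,m_r),\qquad
\hat E(v)\equiv E(\diag v)=e(v_1^2,\ldots,v_r^2),
\ee
with a symmetric function $e$. We use the notation
\be
\kappa_i=\frac{\partial e}{\partial m_i},\qquad
e_{ij}=\frac{\partial^2e}{\partial m_i\partial m_j},\qquad
w_i=\frac12\frac{\partial\hat E}{\partial v_i}=\kappa_iv_i ,
\ee
and set $m_j=v_j=\kappa_j=0$ for $j>r$.

Call $V$ generic if the $r$ numbers $m_i$ are positive and distinct. Generic
matrices are dense, and each of them lies on the orbit of a real diagonal
one. Indeed, Takagi's factorization $U^T\nu U=\diag(m_1,\ldots,m_n)$ makes
the first $r$ columns of $VU$ orthogonal and non-null and the others zero. A
complex rotation and sign changes then align them with the axes. So it is
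enough to test \p{A} at generic real diagonal points.

At such a point, second-order perturbation theory for the eigenvalues of
$\nu\nu^\dagger$ gives, for a symmetric $\Delta$ and $i\le r$,
\be
m_i(\nu+\Delta)=m_i+\re\Delta_{ii}
+\sum_{j\ne i}\frac{(\re\Delta_{ij})^2}{m_i-m_j}
+\sum_j\frac{(\im\Delta_{ij})^2}{m_i+m_j}+O(\Delta^3).
\ee
For $V+tX$ we have $\Delta=t\sigma+t^2X^TX$, where $\sigma=V^TX+X^TV$, that
is, $\sigma_{ij}=v_iX_{ij}+v_jX_{ji}$. The coefficient of $t^2$ in $E$ is
\begin{align}
\la X,KX\ra={}&\sum_{i\le r}\kappa_i\re(X^TX)_{ii}
+\frac12\sum_{i,j\le r}e_{ij}\re\sigma_{ii}\re\sigma_{jj}
+\sum_{i\le r}\frac{\kappa_i}{2m_i}(\im\sigma_{ii})^2\nonumber\\
&+\sum_{i\le r,\ i<j\le n}\left[
\frac{\kappa_i-\kappa_j}{m_i-m_j}(\re\sigma_{ij})^2
+\frac{\kappa_i+\kappa_j}{m_i+m_j}(\im\sigma_{ij})^2\right]. \label{K}
\end{align}
Together with \p{X}, this makes \p{A} an explicit inequality for the first two
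derivatives of $e$.

Consider first condition \p{B}. The form \p{K} splits into blocks. On the
variables $\re X_{ii}$ it is $\frac12\nabla^2\hat E$. On the real and
imaginary parts of a pair $(X_{ij},X_{ji})$ with $i<j\le r$ it has the
matrices
\be
\frac1{m_i-m_j}\begin{pmatrix}d&b_-\\ b_-&d\end{pmatrix},\qquad
\frac1{m_i+m_j}\begin{pmatrix}d&b_+\\ b_+&-d\end{pmatrix},
\ee
where $d=v_iw_i-v_jw_j$ and $b_\pm=w_iv_j\pm w_jv_i$. Their eigenvalues are
\be
\frac{w_i-w_j}{v_i-v_j},\qquad\frac{w_i+w_j}{v_i+v_j},\qquad
\pm\left(\frac{w_i^2+w_j^2}{v_i^2+v_j^2}\right)^{1/2}. \label{eig}
\ee
All remaining eigenvalues are of the form $\pm\kappa_i$. Suppose that
$\frac12\nabla^2\hat E$ has norm at most $q<1$ in a ball centered at $v=0$.
The map $v\mapsto w$ is then $q$-Lipschitz in the ball, and it commutes with
permutations and sign changes. Comparing $v$ with its mirror images gives
$|w_i|\le q|v_i|$ and $|w_i\pm w_j|\le q|v_i\pm v_j|$. So $\|K\|\le q$ at the
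generic points of the ball, and by continuity at all its points. Thus \p{B} is
equivalent to the $r\times r$ matrix inequality
\be
-2<\nabla^2\hat E(v)<2\qquad\mbox{for all }v\in\R^r . \label{B2}
\ee

Now let $e$ be convex and nondecreasing in each $m_i\ge0$, and let
$\nabla^2\hat E<2$. Then $\hat E$ is convex, so \p{B2} holds and
$0\le\kappa_i<1$. Convexity and symmetry give
$(\kappa_i-\kappa_j)(m_i-m_j)\ge0$. All sums in \p{K} except the first are
therefore nonnegative. For $X$ of the form \p{X} the first sum is
$\sum\kappa_i\re\xi_i^2\ge-|\xi|^2$. Hence \p{A} holds, for every $n$.

For $n\le2$ the converse is true. Take $V=\diag v$ with $v_i>0$, and a nonzero
real diagonal $n\times n$ matrix $y$. A quadratic form in at most two
variables factorizes over $\C$, so $y=a\zeta^T+\zeta a^T$ for some
$a,\zeta\in\C^n$. Put $\ve_i=a_i/v_i$ for $i\le n$, and choose the remaining
components so that $\ve$ is null. For $X=\ve\zeta^T$ we have $X^TX=0$ and
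\be
\nu(V+tX)=\diag(m_i+ty_{ii})\qquad\mbox{for all }t\in\R .
\ee
By \p{A}, $E(V+tX)$ is convex in $t$. Extend $e$ to a function on $\R^n$ that
is even in each variable. This function is convex on every line that contains
a point with nonzero coordinates, and by continuity on every line. Being even
and convex, it is nondecreasing for $m_i\ge0$. We arrive at an explicit
solution.

\medskip\noindent
{\bf III.} {\it For $n\le2$, an invariant $C^2$ interaction is causal if and
only if $e(m)$ is convex and nondecreasing and $\nabla^2\hat E<2$. For
$n\ge3$ these conditions are sufficient.}

\medskip
As a check, take $n=1$ and $e=f(m)$. A real $V$ is an electric background with
$|\bD|=v+w$ and $|\bE|=v-w$, so
\be
\dot\ell=\frac{|\bD|}{|\bE|}=\frac{1+f'}{1-f'} . \label{ell}
\ee
By \p{B2}, $|\bE|$ increases with $v$. Thus $f'\ge0$ and $f''\ge0$ are the
conditions $\dot\ell\ge1$ and $\ddot\ell\ge0$ of \cite{RT}.

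Let us turn to $n\ge3$. For $n>3$, \p{K} shows that $Q$ is the sum of the form
for $n=3$ and of one form for each further column, on which
$K=\diag(\kappa_1,\kappa_2,\kappa_3)$. These further forms impose nothing new.
To see this, insert $X=\ve\zeta^T$ with $\ve=(1,i,0)$ and
$\zeta=(iv_2,v_1,0)$ in the form for $n=3$. The result is
$(\kappa_1+\kappa_2)(m_1+m_2)$, so \p{A} for $n=3$ implies
$\kappa_i+\kappa_j\ge0$ for $i\neq j$. By \p{B} the numbers
$h_i=(1-\kappa_i)/(1+\kappa_i)$ are positive, and we get $h_ih_j\le1$. The
speeds \p{wave} in a further column then obey
\be
c^2=u_1^2h_2h_3+u_2^2h_3h_1+u_3^2h_1h_2\le1 ,
\ee
which by Section 3 is equivalent to \p{Q} for that column.

Convexity of $e$, however, is no longer necessary. For an example we need a
regularity fact: $\sum_is(m_i)$ is a $C^2$ function of $V$ whenever $s$ is
even and $C^2$. Indeed, the real symmetric matrix
$\left(\begin{smallmatrix}\re\nu&\im\nu\\ \im\nu&-\re\nu\end{smallmatrix}\right)$
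has the eigenvalues $\pm m_i$, and a symmetric $C^2$ function of the
eigenvalues of a real symmetric matrix is a $C^2$ function of the matrix
\cite{LS}. Take $s$ smooth, even and convex, with $s(m)=|m|$ for $|m|\ge1$,
and put
\be
e_0=\eta\sqrt{1+x^2},\qquad x=s(m_1)+s(m_2)+s(m_3),\qquad\eta>0 .
\ee
This function is convex and nondecreasing. The Hessian of $\hat E_0/\eta$ is
bounded, because $v_i^2\le x$ and $s''$ has compact support. For small $\eta$
the model is therefore causal by {\bf III}.

In the region $m_1>m_2>m_3>1$, all $\kappa_i$ equal one number in $(0,1)$ and
all $e_{ij}$ equal one positive number. By \p{K}, $Q(X)=0$ then requires that
$\xi=0$ and that $\sigma=a\zeta^T+\zeta a^T$, with $a=V^T\ve$, be real and
traceless. A nonzero real traceless quadratic form of rank at most two is a
product of two real linear forms. This would make $a$, and hence the null
vector $\ve$, proportional to a real vector, which is impossible. So
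$\sigma=0$ and $X=0$, and \p{A} is strict in this region. By compactness,
\p{A} and \p{B2} survive the addition of a sufficiently small multiple of any
smooth symmetric function with compact support in the region and its
permutations. But $e_0$ is constant there along the direction $(1,-1,0)$, so
such an addition can destroy convexity.

\medskip\noindent
{\bf IV.} {\it For $n\ge3$, an invariant $C^2$ interaction is causal if and
only if its restriction to three gauge fields is causal. For each $n\ge3$
there are causal models whose function $e$ is not convex.}

\medskip
For $n\ge3$ the exact criterion thus consists of \p{B2} and the nonnegativity
of a quadratic form in twelve real variables, given by \p{Q}, \p{X} and \p{K}.
This form still depends on the direction $u$, which we have not eliminated.

Let us apply these results. Let $f$ be the interaction of any causal model
with $n=1$. The function $f(|t|)$ is $C^2$, since it is the restriction of $E$
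to the line $V=\ve+t\bar\ve/2$ with $\ve$ null and $|\ve|=1$. The single-trace
interaction
\be
e=f(m_1)+\ldots+f(m_r) \label{tr}
\ee
is therefore $C^2$ in $V$, and it inherits all the conditions of {\bf III}.
So {\it every causal self-dual model of one gauge field has a causal $U(n)$
self-dual extension for every $n$}. The Born-Infeld Hamiltonian
$(1+|Z|^2+|\bD\times\bB|^2)^{1/2}$ obeys (C1); call its interaction $f_{BI}$.
For $f=f_{BI}$, \p{tr} is the first of the two $U(n)$ Born-Infeld models in
Sec.~3.1 of \cite{IZN}, identified there with the real form of the model of
\cite{ABMZ}. This model is thus causal at all field strengths.

The second model of \cite{IZN} applies the Born-Infeld function to
$\tr\nu\bar\nu$:
\be
e=f_{BI}\Big(\sqrt{m_1^2+\ldots+m_r^2}\Big). \label{alt}
\ee
Let $n\ge2$, and take $V=\diag v$ with $v_1=v_2$ and any other entry zero.
Then $\kappa_1=\kappa_2=\kappa\equiv f_{BI}'/\sqrt2$. Let $X$ be the diagonal
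matrix whose only nonzero entries are $X_{11}=-X_{22}=1$, and let $u$ be the
third axis. Since $\hat E$ depends only on $\sum v_i^4$, we have
$KX=3\kappa X$. The matrix $J_uX$ is an infinitesimal duality rotation of $V$,
and $W=\kappa V$, so $KJ_uX=\kappa J_uX$. On the span of $X$ and $J_uX$,
equation \p{wave} gives
\be
c^2=\frac{(1-3\kappa)(1-\kappa)}{(1+3\kappa)(1+\kappa)} .
\ee
In the Born-Infeld theory $|\bD|/|\bE|\to\infty$ at strong fields, so
$f'_{BI}\to1$ by \p{ell}, and $\kappa\to1/\sqrt2$. Once $\kappa>1/3$ we have
$c^2<0$, and perturbations grow at a rate proportional to their wave number.
Hence {\it the model \p{alt} is acausal for every $n\ge2$}, although it
coincides with the Born-Infeld theory for $n=1$.

Finally, the derivations of \p{conv} from \p{A} and $-1<K<1$, and of (C2) from
(C1), involve only one orbit of backgrounds. They apply to a non-smooth $E$
at the generic points near which it is $C^2$. Take the conformal interaction
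$e=\kappa\sum m_i$ with a constant $0\le\kappa<1$. By \p{K} and \p{eig} it
obeys \p{A} and has $\|K\|=\kappa$ at generic diagonal points. So (C1) and
(C2) hold on all its generic backgrounds. In a frame where $VV^\dagger$ is
real we have $E=\kappa|V|^2$ and $W=\kappa V$. Then $FF^\dagger$ is real too,
and $L=\frac12({\rm e}^\gamma|\bE|^2-{\rm e}^{-\gamma}|\bB|^2)$ with
${\rm e}^\gamma=(1+\kappa)/(1-\kappa)$. In covariant form,
\be
L=\tfrac12\cosh\gamma\,\re\tr\varphi
+\tfrac12\sinh\gamma\,\tr\sqrt{\varphi\bar\varphi},\qquad\varphi=F^TF,
\ee
which for $n=1$ is the ModMax Lagrangian \cite{BLST}.

\end{document}
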